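\documentclass[envcountsame]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar{\varepsilon}}
\newcommand{\cL}{\overline{L}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\nm}[1]{\mathsf{#1}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\pagestyle{plain}

\title{Squares, Cubes, and the Limits of Decidability for Propositional Dynamic Logic with and without Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We prove that propositional dynamic logic (PDL) becomes undecidable
  when it is extended with the program $\{a^n \mid n \in S\}$,
  for any infinite set~$S$ with unbounded gaps.
  For the squares, the cubes, the values of any non-linear polynomial, and the primes,
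  satisfiability is $\Sigma^1_1$-complete.
  This answers a question from the monograph of Harel, Kozen and Tiuryn,
  who conjecture undecidability for the cubes
  and report evidence of decidability for the squares.
  For PDL with converse (CPDL) we obtain an exact boundary:
  adding a one-letter, bounded, commutative or deterministic context-free language
  together with its complement preserves decidability iff the language is regular.
  If languages are used as program operators,
  this dichotomy holds for all languages, even without converse.
\end{abstract}

\section{Introduction}

Propositional dynamic logic (PDL) describes the behaviour of programs
that are given as regular expressions over atomic programs and tests~\cite{fl}.
Its extension CPDL also allows atomic programs to be run backwards.
Both logics are \exptime{}-complete~\cite{fl,vardi},
and Gor\'e and Widmann~\cite{gw} decide CPDL within this bound by cut-free tableaux.
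Such procedures depend on the regularity of programs,
which keeps the closure of a formula finite.
How far one can go beyond regular programs
has been a central question about dynamic logic since the early 1980s.

Harel, Pnueli and Stavi~\cite{hps} show that
adding the single program $\{a^nba^n \mid n \geq 0\}$ makes PDL highly undecidable.
Adding $\{a^nb^n \mid n \geq 0\}$ does not~\cite{kp},
and decidability extends to simple-minded~\cite{hr}
and to visibly pushdown programs~\cite{lls}.
The latter logic becomes undecidable with converse~\cite{goeller}
or with nominals~\cite{bed},
but these results use particular languages and do not locate a boundary.

For programs $a^S := \{a^n \mid n \in S\}$ over one letter,
Harel and Paterson~\cite{hp} prove undecidability when~$S$ consists of the powers of two,
and Harel and Singerman~\cite{hs} do so for Fibonacci-like sequences.
Both arguments need exponential growth.
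Harel, Kozen and Tiuryn~\cite[Chapter~9]{hkt} note
that undecidability is not known for any sequence of subexponential growth,
and they single out the squares and the cubes.
They conjecture that the cubes give an undecidable logic,
and they report a partial result suggesting that the squares give a decidable one.
To our knowledge both cases have remained open.

Our main contribution is that $\mathrm{PDL}+a^S$ is undecidable
for \emph{every} infinite~$S$ with unbounded gaps.
This confirms the conjecture for the cubes,
shows that the squares are undecidable too,
and settles all sets of density zero.
No arithmetical property of~$S$ is used.

We then prove two dichotomies for a language~$L$ that is added with its complement.
With converse, the logic is decidable iff~$L$ is regular,
provided that~$L$ belongs to one of several large classes,
among them all one-letter and all deterministic context-free languages.
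If programs may be substituted for the letters of~$L$,
the same holds for every~$L$.
The closest results of this kind concern much stronger formalisms:
Boolean-closed full trios~\cite{zkl} and monadic second-order logic~\cite{bksz}.
Like the first of these, we compute with the residuals of~$L$.

In every undecidable case the valid formulae are not recursively enumerable,
so there is no complete effective calculus, with or without cut.
All proofs are given in the appendix.

\section{Syntactic Preliminaries}
\label{sec:prelim}

\begin{definition}
  The formulae and programs of CPDL are given by
  \[
    \varphi ::= p \mid \lnot\varphi \mid \varphi\land\varphi \mid \dia{\gamma}\varphi
    \qquad\quad
    \gamma ::= a \mid a^- \mid \gamma;\gamma \mid \gamma\cup\gamma \mid \gamma^* \mid \varphi?
  \]
  where~$p$ is a propositional variable and~$a$ is an atomic program.
  PDL is the fragment without~$a^-$.
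\end{definition}

We use the usual Kripke semantics and abbreviations,
write~$R_\gamma$ for the relation denoted by~$\gamma$,
and put $\gamma^+ := \gamma;\gamma^*$.
Atomic programs need not be deterministic.
A word~$w$ of atomic programs is read as their composition,
the empty word as~$\top?$, and~$w^-$ denotes the converse of~$w$.

\begin{definition}
  Let~$\Sigma$ be a finite set of atomic programs,
  $L \subseteq \Sigma^*$, and $\cL := \Sigma^*\setminus L$.
  The logics $\mathrm{PDL}+L$ and $\mathrm{CPDL}+L$ have one extra program~$L$,
  with $R_L := \bigcup_{w\in L} R_w$.
  The \emph{operator}~$L(\cdot)$ builds, from programs~$\gamma_\sigma$ for $\sigma\in\Sigma$,
  a program $L(\gamma_\sigma)_{\sigma\in\Sigma}$
  which denotes the union of the relations $R_{\gamma_{\sigma_1};\dotsc;\gamma_{\sigma_n}}$
  over all $\sigma_1\dotsm\sigma_n \in L$.
\end{definition}

The language is fixed and is not part of the input.
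If it is regular, both the program and the operator are definable,
so the logic remains decidable.

\begin{definition}
  An infinite set $S \subseteq \Nat$ has \emph{unbounded gaps}
  if for every~$r$ there are arbitrarily large $t \in S$ with $S \cap (t,t+r] = \emptyset$.
  It has \emph{isolated points}
  if for every~$r$ there are arbitrarily large $t \in S$ with $S \cap [t-r,t+r] = \{t\}$.
  It is \emph{spreading} if the differences of consecutive elements tend to infinity.
\end{definition}

Each of these properties implies the previous one.

\begin{definition}
  The \emph{residual} of $y\in\Sigma^*$ is $y^{-1}L := \{w \mid yw \in L\}$.
  A word \emph{separates} $y$ and~$y'$ if it lies in exactly one of their residuals.
  The \emph{depth} $d(y,y') \in \Nat\cup\{\infty\}$
  is the least length of such a word.
  A \emph{ray} of~$L$ is a pair of words $(y,z)$
  such that the residuals of $y, yz, yz^2, \dotsc$ are pairwise distinct.
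\end{definition}

\begin{definition}
  A \emph{machine}~$\CM$ has counters $1,\dotsc,m$,
  finitely many states including~$q_0$ and~$q_f$,
  and a finite set~$\Theta$ of transitions.
  A transition~$\theta$ has a source state, a target state,
  a set~$Z_\theta$ of counters tested for zero,
  and an update $\Delta_\theta \in \{-1,0,1\}^m$ that decrements no counter in~$Z_\theta$.
  We write $\theta \rhd \theta'$ if the target of~$\theta$ is the source of~$\theta'$.

  A \emph{lossy run} is an infinite sequence $(\theta_k,v_k)_{k\geq 0}$
  in $\Theta\times\Nat^m$ such that:
  \begin{itemize}
  \item $\theta_0$ has source~$q_0$, infinitely many~$\theta_k$ have source~$q_f$,
    and $\theta_k \rhd \theta_{k+1}$;
  \item $v_k(i) = 0$ for all $i \in Z_{\theta_k}$;
  \item $u_k := v_k + \Delta_{\theta_k}$ lies in~$\Nat^m$, and $v_{k+1} \leq u_k$ componentwise.
  \end{itemize}
  It is an \emph{exact run} if $v_{k+1} = u_k$ for all~$k$.
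\end{definition}

It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine,
started with empty counters, has a computation
that visits a given state infinitely often~\cite{ah}.
A first transition can test both counters for zero.
So the existence of an exact run is $\Sigma^1_1$-hard.

\section{An Overview of our Reductions}

We give three translations from machines to formulae.
In each of them, the difficulty is to pass a counter value
from one configuration to the next.

\paragraph{One Diamond, Many Translations.}
The formula $\dia{a^S}p$ cannot test whether two given worlds are at a distance in~$S$,
since its witness may lie on another path.
We use it to \emph{create} the path instead.
Suppose it leads from position~$x$ to position $x+t$, where $t \in S$.
Then \emph{all} pairs of positions at distance~$t$ on this path are related by~$a^S$.
So boxes~$[a^S]$ can copy whatever is written just before~$x$
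to the positions just before $x+t$.
This is sound whichever~$t$ the model has chosen.

\paragraph{Silencing the Past.}
The boxes also act across other distances in~$S$,
and those of old configurations remain active forever.
But in the intended model we may choose~$t$ ourselves.
We take it so isolated that no other element of~$S$
is closer to it than the length of the whole path built so far.
Then only the intended pairs interact.

\paragraph{Gaps on One Side.}
If~$S$ has long gaps only on one side of its elements,
we can still enforce that no counter gains value.
This suffices for undecidability,
because a quantity that never grows is eventually constant.
The idea is taken from the theory of lossy counter machines~\cite{mayr}.

\paragraph{Converse.}
With converse we can silence the past without any gaps.
Consecutive configurations point into a common tree,
but no forward path leads from one to the other.
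Each counter value colours this tree with a residual of~$L$.
Both configurations must produce the same colouring,
so along a ray they store the same values.

\paragraph{Operators.}
A non-regular language need not have a ray,
but it always has pairs of words of every finite depth.
We store a value~$n$ as a pair of depth~$n$.
Two depths are compared in a side tree whose edges carry two letters,
one chosen universally and one existentially.

\section{The Reductions}
\label{sec:red}

We fix a machine~$\CM$.
Each configuration carries a \emph{parity} $\eps \in \{0,1\}$,
and we put $\beps := 1-\eps$.

\subsection{One Letter}

Let~$\Gamma$ be the following finite alphabet,
whose letters are used as propositional variables.
A letter consists of a transition, a parity, an end flag,
and one symbol from $\{-,\bullet,+\}$
on each of $2m$ \emph{tracks} $I_1,O_1,\dotsc,I_m,O_m$.
Letters whose end flag is set are \emph{anchors}.

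\begin{definition}
  Let $\theta\in\Theta$ and $v \in \Nat^m$
  be such that~$v$ vanishes on~$Z_\theta$ and $u := v+\Delta_\theta \in \Nat^m$.
  A \emph{block} for $(\theta,\eps,v)$ is a word over~$\Gamma$,
  longer than all entries of~$v$ and~$u$, such that:
  \begin{itemize}
  \item all letters carry~$\theta$ and~$\eps$, and exactly the last one is an anchor;
  \item each track has a single~$\bullet$, preceded only by~$-$ and followed only by~$+$;
  \item the~$\bullet$ is followed by~$v(i)$ letters on track~$I_i$,
    and by~$u(i)$ letters on track~$O_i$.
  \end{itemize}
\end{definition}

The marks on~$I_i$ and~$O_i$ are at most one position apart,
so the set~$\mathcal{B}$ of all blocks is effectively regular.
Hence so is the set of words that are not prefixes of words in~$\mathcal{B}^*$.
We obtain the program~$\nm{bad}$ from a regular expression for this set
by replacing each letter~$c$ with $(c?;a)$.

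Let~$\nm{anchor}$ be the disjunction of all anchors.
Let~$\nm{init}$ and~$\nm{fin}$ be the disjunctions of the anchors
whose transition has source~$q_0$ and~$q_f$, respectively.
Let~$\nm{jump}$ be the union of the programs $c?;a^S;c'?$,
where~$c$ and~$c'$ are anchors of different parities
whose transitions satisfy $\theta \rhd \theta'$.
Finally, we define two sets of pairs $(c,c')$ of letters of \emph{different parities}:
\begin{itemize}
\item $(c,c') \in F_1$ iff, for some~$i$,
  $c$ has~$\bullet$ on~$O_i$ and~$c'$ has~$+$ on~$I_i$;
\item $(c,c') \in F_2$ iff, for some~$i$,
  $c$ has~$+$ on~$O_i$ and~$c'$ has~$\bullet$ on~$I_i$.
\end{itemize}
The formula~$\varphi_F$ is the conjunction of the formulae in Table~\ref{tab:one}.

\begin{table}[t]
  \caption{The formula~$\varphi_F$ of $\mathrm{PDL}+a^S$, for $F \subseteq \Gamma\times\Gamma$}
  \label{tab:one}
  \centering
  \begin{tabular}{|l@{\quad}l|}
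    \hline
    A1: & $\dia{a^*}\nm{init}$\\
    A2: & $[a^*](\text{exactly one variable of~$\Gamma$ holds}) \land [\nm{bad}]\bot$\\
    A3: & $[a^*](\nm{anchor} \to \dia{\nm{jump}^+}\nm{fin})$\\
    A4: & $[a^*](c \to [a^S]\lnot c')$ \quad for all $(c,c') \in F$\\
    \hline
  \end{tabular}
\end{table}

\subsection{Converse}

Let $(y,z)$ be a ray of~$L$.
We use the variables~$h_{\theta,\eps}$, $T_\eps$, $P_{i,\eps}$ and~$c_i$.
A world satisfying some~$h_{\theta,\eps}$ is a \emph{hub},
and a world satisfying some~$P_{i,\eps}$ is a \emph{source}.
From now on, $\nm{init}$ is the disjunction of all~$h_{\theta,0}$ where~$\theta$ has source~$q_0$,
and~$\nm{fin}$ is that of all~$h_{\theta,\eps}$ where~$\theta$ has source~$q_f$.
We write~$\Box$ for $[(\bigcup_{\sigma\in\Sigma}(\sigma\cup\sigma^-))^*]$.

Put $\nm{in} := \dia{y^-}P_{i,\beps}$ and $\nm{out} := \dia{y^-}P_{i,\eps}$, and let
\[
  \nm{val}_{i,\theta,\eps} :=
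  \begin{cases}
    \dia{\zeta}(\nm{in} \land \nm{out}) & \text{if } \Delta_\theta(i) = 0\\
    \dia{\zeta}(\nm{in} \land \dia{z^-}\nm{out}) & \text{if } \Delta_\theta(i) = 1\\
    \dia{\zeta}(\nm{out} \land \dia{z^-}\nm{in}) & \text{if } \Delta_\theta(i) = -1
  \end{cases}
\]
where $\zeta := \top?$ if $i \in Z_\theta$, and $\zeta := (z^-)^*$ otherwise.
A witness for this formula yields numbers~$v(i)$ and $u(i) = v(i)+\Delta_\theta(i)$
which respect the zero test.
It also yields a $P_{i,\beps}$-source that reaches the hub by~$yz^{v(i)}$,
and a $P_{i,\eps}$-source that reaches it by~$yz^{u(i)}$.
Let~$\nm{step}$ be the union of the programs
\[
  h_{\theta,\eps}?\,;\,z\,;\,T_\eps?\,;\,z^-\,;\,h_{\theta',\beps}?
  \qquad\text{for } \theta \rhd \theta' \text{ and } \eps\in\{0,1\}.
\]
The formula~$\psi$ is the conjunction of B1--B4 in Table~\ref{tab:conv}.
The variant~$\psi'$ takes $\Sigma = \{a\}$, the empty word for~$y$, and $z = a$.
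It uses B3$'$ and B4$'$ in place of B3 and B4, and so needs no complement.

\begin{table}[t]
  \caption{The formulae~$\psi$ and~$\psi'$, where all free indices range over all values}
  \label{tab:conv}
  \centering
  \begin{tabular}{|l@{\quad}l|}
    \hline
    B1: & $\nm{init} \land \Box(\text{at most one } h_{\theta,\eps} \text{ holds})$\\
    B2: & $\Box(h_{\theta,\eps} \to \dia{\nm{step}^+}\nm{fin} \land \bigwedge_i \nm{val}_{i,\theta,\eps})$\\
    \hline
    B3: & $\Box(T_\eps \to \bigwedge_{\sigma\in\Sigma}\dia{\sigma}T_\eps)$\\
    B4: & $\Box(P_{i,\eps} \to [L](T_\eps \to c_i) \land [\cL](T_\eps \to \lnot c_i))$\\
    \hline
    B3$'$: & $\Box(T_\eps \to \dia{a^+}(T_\eps \land c_i))$\\
    B4$'$: & $\Box(P_{i,\eps} \to [a^S]\lnot(T_\eps \land c_i))$\\
    \hline
  \end{tabular}
\end{table}

\subsection{Operators}

A \emph{register} is a pair $A = (i,\eps)$ of a counter and a parity.
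It has two \emph{slots} $(A,1)$ and $(A,2)$, which inherit its parity.
The atomic programs are~$b_0$, $b_1$ and~$e$,
a copy~$\sigma^\lambda$ of each $\sigma\in\Sigma$ for each slot~$\lambda$,
and the pairs in $\Sigma\times\Sigma$.
Now~$\Box$ is the box over the iterated union of all of them.
We use the following unions of atomic programs:
\begin{itemize}
\item $\nm{tok}_\eps$ comprises all~$\sigma^\lambda$ where~$\lambda$ has parity~$\eps$;
\item $t$ comprises all pairs, and~$t^r_\sigma$ those whose $r$-th component is~$\sigma$;
\item $\nm{skip}_\lambda$, for~$\lambda$ of parity~$\eps$,
  comprises all atomic programs except~$b_\eps$, the pairs, and the~$\sigma^\lambda$.
\end{itemize}
For $N \in \{L,\cL\}$, $r \in \{1,2\}$ and a slot~$\lambda$ of parity~$\eps$, let
\[
  \nm{read}_N(\lambda,r) := b_\eps\,;\,\nm{skip}_\lambda^*\,;\,
  N\big((\sigma^\lambda \cup t^r_\sigma)\,;\,\nm{skip}_\lambda^*\big)_{\sigma\in\Sigma} \enspace.
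\]
The \emph{$(\lambda,r)$-projection} of a path keeps~$\sigma$ for each~$\sigma^\lambda$,
keeps the $r$-th component of each pair, and erases everything else.
So $\nm{read}_N(\lambda,r)$ follows exactly the paths
that begin with~$b_\eps$, contain no other~$b_\eps$,
and have their $(\lambda,r)$-projection in~$N$.

A variable~$c_{\lambda,r}$ records whether this projection is in~$L$,
and we put $D_{A,r} := \lnot(c_{(A,1),r} \leftrightarrow c_{(A,2),r})$.
A \emph{comparison} is a triple $g = (A,B,\delta)$ of two registers and $\delta\in\{-1,0,1\}$.
It has its own variable~$n_g$, and we define
\[
  \nm{leaf}_g :=
  \begin{cases}
    D_{B,2} & \text{if } \delta = 0\\
    \dia{t}D_{B,2} & \text{if } \delta = 1\\
    D_{B,2} \land \lnot D_{A,1} & \text{if } \delta = -1
  \end{cases}
  \qquad
  \nm{leq}(g) := \dia{e;n_g?;(t;n_g?)^*}\nm{leaf}_g \enspace.
\]
The intended meaning is that the depth stored in~$B$
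is at most the depth stored in~$A$ plus~$\delta$.
Let
\[
  \nm{eq}_{\theta,\eps} := \textstyle\bigwedge_i
  \nm{leq}\big((i,\eps),(i,\beps),\Delta_\theta(i)\big) \land
  \nm{leq}\big((i,\beps),(i,\eps),-\Delta_\theta(i)\big) \enspace,
\]
and let~$\nm{next}$ be the union of the programs
\[
  h_{\theta,\eps}?\,;\,b_{\beps}\,;\,\nm{tok}_{\beps}^*\,;\,
  (h_{\theta',\beps} \land \nm{eq}_{\theta,\eps})?
  \qquad\text{for } \theta \rhd \theta' \text{ and } \eps\in\{0,1\}.
\]
The formula~$\chi$ is the conjunction of the formulae in Table~\ref{tab:op}.

\begin{table}[t]
  \caption{The formula~$\chi$, where all free indices range over all values}
  \label{tab:op}
  \centering
  \begin{tabular}{|l@{\quad}l|}
    \hline
    C1: & $\dia{b_0;\nm{tok}_0^*}\nm{init} \land \Box(\text{at most one } h_{\theta,\eps} \text{ holds})$\\
    C2: & $\Box(h_{\theta,\eps} \to \dia{\nm{next}^+}\nm{fin} \land \bigwedge_{i\in Z_\theta} D_{(i,\eps),1})$\\
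    C3: & $\Box([\nm{read}_L(\lambda,r)]c_{\lambda,r} \land [\nm{read}_{\cL}(\lambda,r)]\lnot c_{\lambda,r})$\\
    C4: & $\Box(n_g \to \nm{leaf}_g \lor (\lnot D_{A,1} \land \bigwedge_{\sigma\in\Sigma}\dia{t^1_\sigma}n_g))$
          \quad for $g = (A,B,\delta)$\\
    \hline
  \end{tabular}
\end{table}

\subsection{Results}

The three constructions give the following theorems.

\begin{theorem}[One Letter]
  \label{thm:one}
  Let $S\subseteq\Nat$ be infinite.
  Satisfiability in $\mathrm{PDL}+a^S$ is
  \begin{enumerate}
  \item $\Sigma^0_1$-hard, and hence undecidable, if~$S$ has unbounded gaps;
  \item $\Sigma^1_1$-hard if~$S$ has isolated points.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Converse]
  \label{thm:conv}
  Satisfiability is $\Sigma^1_1$-hard
  \begin{enumerate}
  \item in $\mathrm{CPDL}+L+\cL$ if~$L$ has a ray;
  \item in $\mathrm{CPDL}+a^S$ if $\Nat\setminus S$ is spreading.
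  \end{enumerate}
\end{theorem}

\begin{theorem}[Operators]
  \label{thm:op}
  Let~$L$ be any language.
  Satisfiability in PDL with the operators~$L(\cdot)$ and~$\cL(\cdot)$
  is decidable if~$L$ is regular, and $\Sigma^1_1$-hard otherwise.
\end{theorem}

If the added language is recursive,
all these problems belong to~$\Sigma^1_1$,
so the $\Sigma^1_1$ lower bounds are tight.

\section{Consequences and Limitations}

Theorem~\ref{thm:one} settles the one-letter problem for all sparse sets.

\begin{corollary}
  \label{cor:sparse}
  If~$S$ has lower density zero, then $\mathrm{PDL}+a^S$ is decidable iff~$S$ is finite.
  Satisfiability is $\Sigma^1_1$-complete if~$S$ is the set of primes,
  or if $S = \{f(n) \mid n \in \Nat\}$ for a polynomial $f:\Nat\to\Nat$ of degree at least two.
  In particular, this holds for the squares and for the cubes.
\end{corollary}

Recall that~$L$ is \emph{bounded} if $L \subseteq w_1^*\dotsm w_r^*$ for some words $w_1,\dotsc,w_r$,
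and \emph{commutative} if it is closed under permuting the letters of a word.
Every one-letter language has both properties.

\begin{corollary}
  \label{cor:dich}
  Let~$L$ be bounded, commutative or deterministic context-free.
  Then satisfiability in $\mathrm{CPDL}+L+\cL$ is decidable if~$L$ is regular,
  and $\Sigma^1_1$-hard otherwise.
\end{corollary}

Converse is essential in Corollary~\ref{cor:dich}, and substitution is essential in Theorem~\ref{thm:op}.
Indeed, if~$L$ is a visibly pushdown language then so is~$\cL$,
and $\mathrm{PDL}+L+\cL$ is decidable~\cite{lls}.
Thus the decidability of PDL with visibly pushdown programs and their complements
does not survive converse for even one non-regular language.

Our classification is not complete.
Theorem~\ref{thm:one} says nothing about sets with bounded gaps.
We do not know whether Corollary~\ref{cor:dich} extends to non-regular languages without a ray.
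We also do not claim that the complement can be omitted from either dichotomy.

\section{An Example}

We illustrate the first reduction for the squares.
Consider a machine with one counter that alternately increments and decrements it,
starting from zero.
Figure~\ref{fig:ex} shows the beginning of the intended model,
which is the line $0,1,2,\dotsc$.

\begin{figure}[t]
  \centering
  \begin{tabular}{|c|c|c|c|c|c|c|c|}
    \hline
    block & parity & positions & $v$ & $u$ & $\bullet$ on $I$ & $\bullet$ on $O$ & jump to next anchor\\
    \hline
    0 & 0 & $0\dots1$ & 0 & 1 & 1 & 0 & $2^2$\\
    1 & 1 & $2\dots5$ & 1 & 0 & 4 & 5 & $4^2$\\
    2 & 0 & $6\dots21$ & 0 & 1 & 21 & 20 & $12^2$\\
    3 & 1 & $22\dots165$ & 1 & 0 & 164 & 165 & $\cdots$\\
    \hline
  \end{tabular}
  \caption{An example: the first four blocks of a model of $\varphi_{F_1\cup F_2}$}
  \label{fig:ex}
\end{figure}

The anchors are at~$1$, $5$, $21$ and~$165$.
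After the anchor at~$21$ we jump by~$144$,
because no other square is within~$21$ of it.
The pairs of positions whose letters lie in~$F_1$
are $(0,5)$, $(0,165)$ and $(20,165)$.
Those whose letters lie in~$F_2$ are $(1,4)$, $(1,164)$ and $(21,164)$.
None of their distances is a square, so A4 holds on this part of the line.

Now suppose that block~1 tried to cheat.
If it claimed $v = 2$, then position~$4$ would carry~$+$ on track~$I$,
and the letters at $(0,4)$ would lie in~$F_1$.
If it claimed $v = 0$, then position~$5$ would carry~$\bullet$ on track~$I$,
and the letters at $(1,5)$ would lie in~$F_2$.
In both cases the distance equals the jump between the anchors, so A4 fails.

\clearpage
\appendix

\section{Soundness, Completeness, and Complexity}

For each reduction, \emph{soundness} means that a model yields a run,
and \emph{completeness} means that a run yields a model.
All formulae are computable from~$\CM$.

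\subsection{One Letter}

\begin{lemma}[Soundness]
  \label{lem:sound}
  Let~$S$ be arbitrary.
  If~$\varphi_{F_1}$ is satisfiable then~$\CM$ has a lossy run.
  If $\varphi_{F_1\cup F_2}$ is satisfiable then~$\CM$ has an exact run.
\end{lemma}
\begin{proof}
Start at a world satisfying the formula, apply A1 once, and then apply A3 repeatedly.
This gives an infinite $a$-path, whose positions we number $0,1,2,\dotsc$,
and positions $x_0 \leq x_1 \leq \dotsb$ with the following properties.
Position~$x_0$ satisfies~$\nm{init}$, and infinitely many~$x_k$ satisfy~$\nm{fin}$.
The part of the path from~$x_k$ to~$x_{k+1}$ is an execution of~$\nm{jump}$,
so $t_k := x_{k+1}-x_k \in S$.

By A2 each position carries a unique letter.
Since~$\nm{jump}$ changes the parity, we have $t_k > 0$.
Again by A2, every prefix of the resulting $\omega$-word is a prefix of a word in~$\mathcal{B}^*$.
There are infinitely many anchors, so the word is a concatenation of blocks.
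Let the block ending at~$x_k$ be a block for $(\theta_k,\eps_k,v_k)$,
and put $u_k := v_k+\Delta_{\theta_k}$.
There may be other blocks between these, but they play no role.
By the definitions of blocks and of~$\nm{jump}$,
it only remains to compare $u := u_k(i)$ with $v := v_{k+1}(i)$, for each~$k$ and~$i$.

Suppose that $v > u$.
Position $x_k-u$ has~$\bullet$ on~$O_i$.
Position $x_{k+1}-u$ lies in the block ending at~$x_{k+1}$ and has~$+$ on~$I_i$.
The two positions have different parities, so their letters form a pair in~$F_1$.
Their distance is $t_k \in S$, which contradicts A4.
Hence the run is lossy.

Suppose that $v < u$.
Position $x_k-v$ lies in the block ending at~$x_k$ and has~$+$ on~$O_i$.
Position $x_{k+1}-v$ has~$\bullet$ on~$I_i$.
Their letters form a pair in~$F_2$, and their distance is again~$t_k$.
So if $F_2 \subseteq F$, the run is exact.
\qed
\end{proof}

\begin{lemma}[Completeness]
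  \label{lem:compl}
  Suppose that~$\CM$ has an exact run.
  If~$S$ has unbounded gaps then~$\varphi_{F_1}$ is satisfiable.
  If~$S$ has isolated points then $\varphi_{F_1\cup F_2}$ is satisfiable.
\end{lemma}
\begin{proof}
Let $(\theta_k,v_k)_{k\geq0}$ be the run.
Choose~$x_0$ larger than all entries of~$v_0$ and~$u_0$.
Given~$x_k$, choose $t_k \in S$ larger than all entries of~$v_{k+1}$ and~$u_{k+1}$ such that
\begin{equation}
  \label{eq:right}
  S \cap (t_k,\,t_k+x_k] = \emptyset \enspace.
\end{equation}
If~$S$ has isolated points, require also that
\begin{equation}
  \label{eq:left}
  S \cap [t_k-x_k,\,t_k) = \emptyset \enspace.
\end{equation}
Put $x_{k+1} := x_k+t_k$ and $x_{-1} := -1$.
The model has the worlds~$\Nat$, with~$R_a$ the successor relation.
We label the interval $(x_{k-1},x_k]$ with the block for $(\theta_k, k \bmod 2, v_k)$
of the appropriate length, and call it block~$k$.
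Then A1, A2 and A3 hold at world~$0$.

For A4, let $n \leq n'$ be positions whose letters form a pair in~$F$
because of counter~$i$.
We must show $n'-n \notin S$.
The parities differ, so~$n'$ lies in some block $k+1$ and $n \leq x_k$.
Therefore
\[
  n'-n \;\leq\; x_{k+1} \;=\; t_k+x_k \enspace.
\]
Put $u := u_k(i) = v_{k+1}(i)$.
Block~$k$ is longer than~$u$, so $x_{k-1} < x_k-u$, and in particular $u \leq x_k$.

\noindent\emph{Case~1 (the pair is in~$F_1$):}
Position~$n'$ has~$+$ on~$I_i$, so $n' > x_{k+1}-u$.
Position~$n$ has~$\bullet$ on~$O_i$, so either $n = x_k-u$ or $n \leq x_{k-1} < x_k-u$.
Hence $n'-n > t_k$, and~\eqref{eq:right} applies.

\noindent\emph{Case~2 (the pair is in~$F_2$):}
Position~$n'$ has~$\bullet$ on~$I_i$, so $n' = x_{k+1}-u$.
Thus $n'-n \geq t_k-u \geq t_k-x_k$.
Position~$n$ has~$+$ on~$O_i$, so $n \neq x_k-u$ and $n'-n \neq t_k$.
Hence~\eqref{eq:right} or~\eqref{eq:left} applies.
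\qed
\end{proof}

The next lemma is a form of the budget argument of Mayr~\cite{mayr}.

\begin{lemma}
  \label{lem:lossy}
  From a deterministic two-counter machine~$\mathcal{M}$ one can compute a machine~$\CM$
  such that the following are equivalent:
  $\mathcal{M}$ halts when started with empty counters;
  $\CM$ has an exact run;
  $\CM$ has a lossy run.
\end{lemma}
\begin{proof}
Add a third counter, the budget.
Every increment of~$\mathcal{M}$ now also decrements the budget,
and every decrement increments it.
Add a new state $q_0 = q_f$.
Its only transition tests the first two counters for zero
and enters the initial state of~$\mathcal{M}$.
In the halting state of~$\mathcal{M}$,
allow moving a unit from either counter to the budget, and allow entering~$q_0$.

If~$\mathcal{M}$ halts, then with a large enough budget
$\CM$ can repeat its computation forever, which is an exact run.
Every exact run is lossy.
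In a lossy run the sum of the three counters never increases,
so it is eventually constant.
From then on nothing is lost.
Between two later visits to~$q_0$,
the run therefore contains a halting computation of~$\mathcal{M}$ from empty counters.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
(i) Take~$\CM$ from Lemma~\ref{lem:lossy}.
By Lemmas~\ref{lem:sound} and~\ref{lem:compl},
$\varphi_{F_1}$ is satisfiable iff~$\mathcal{M}$ halts.
The halting problem for two-counter machines is $\Sigma^0_1$-hard~\cite{minsky}.

(ii) By the same two lemmas, for any~$\CM$,
the formula $\varphi_{F_1\cup F_2}$ is satisfiable iff~$\CM$ has an exact run.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:sparse}]
An infinite set with bounded gaps has positive lower density,
and a finite~$S$ gives a regular program.
This proves the first claim.

The values of a polynomial $f:\Nat\to\Nat$ of degree at least two form a spreading set.
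For the primes, fix~$r$ and choose distinct primes $p_j > r$ for $0 < |j| \leq r$.
By the Chinese remainder theorem and Dirichlet's theorem,
infinitely many primes~$t$ satisfy $t \equiv -j \pmod{p_j}$ for all these~$j$.
For large such~$t$, every $t+j$ is composite.
So both kinds of sets have isolated points.
The upper bound is Proposition~\ref{prop:upper} below.
\qed
\end{proof}

\subsection{Converse}

\begin{proof}[of Theorem~\ref{thm:conv}]
We show that~$\psi$ in case~(i), and~$\psi'$ in case~(ii),
is satisfiable iff~$\CM$ has an exact run.
In case~(ii), let $K := \Nat\setminus S$.

\noindent\emph{Soundness.}
By B1 and B2, a model contains hubs~$w_k$ with unique labels~$h_{\theta_k,\eps_k}$,
where $\eps_k = k \bmod 2$ and $\theta_k \rhd \theta_{k+1}$.
The first satisfies~$\nm{init}$ and infinitely many satisfy~$\nm{fin}$.
Moreover, for each~$k$ there is a world~$o_k$ satisfying~$T_{\eps_k}$
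that is reached by~$z$ from both~$w_k$ and~$w_{k+1}$.
Fix a witness for $\nm{val}_{i,\theta_k,\eps_k}$ at each~$w_k$.
This defines vectors~$v_k$ and $u_k = v_k+\Delta_{\theta_k}$ in~$\Nat^m$
which respect the zero tests.

Let $u := u_k(i)$ and $v := v_{k+1}(i)$.
We must show $u = v$.
The witness at~$w_k$ gives a $P_{i,\eps_k}$-source that reaches~$o_k$ by~$yz^{u+1}$.
As $\beps_{k+1} = \eps_k$, the witness at~$w_{k+1}$
gives a $P_{i,\eps_k}$-source that reaches~$o_k$ by~$yz^{v+1}$.

In case~(i), let $w \in \Sigma^*$.
By B3, some $T_{\eps_k}$-world is reached from~$o_k$ by~$w$.
By B4 for the first source, it satisfies~$c_i$ iff $yz^{u+1}w \in L$.
By B4 for the second source, it satisfies~$c_i$ iff $yz^{v+1}w \in L$.
So $yz^{u+1}$ and $yz^{v+1}$ have the same residual,
and $u = v$ because $(y,z)$ is a ray.

In case~(ii), B3$'$ gives infinitely many~$n$
such that some world satisfying $T_{\eps_k}\land c_i$ is reached from~$o_k$ by~$a^n$.
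By B4$'$, both $n+u+1$ and $n+v+1$ lie in~$K$ for each of them.
Since~$K$ is spreading, $u = v$.

\noindent\emph{Completeness.}
Given an exact run, put $\eps_k := k \bmod 2$.
For each~$k$ we take the following worlds, and all paths mentioned are fresh:
\begin{itemize}
\item a hub~$w_k$ labelled~$h_{\theta_k,\eps_k}$;
\item a copy of the full tree~$\Sigma^*$, with root~$o_k$,
  all of whose nodes satisfy~$T_{\eps_k}$;
\item a $z$-path from~$w_k$ to~$o_k$, and a $z$-path from~$w_{k+1}$ to~$o_k$;
\item for each~$i$, a path into~$w_k$ labelled~$z^n$, where $n = \max(v_k(i),u_k(i))$.
\end{itemize}
To the last path we attach two incoming $y$-paths,
at~$v_k(i)$ and at~$u_k(i)$ copies of~$z$ from the hub.
Their first worlds satisfy~$P_{i,\beps_k}$ and~$P_{i,\eps_k}$, respectively.
If~$y$ is empty, these sources are the attachment points themselves.
Node~$w$ of the $k$-th tree satisfies~$c_i$ iff $yz^{u_k(i)+1}w \in L$ in case~(i),
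and iff $u_k(i)+1+|w| \in K$ in case~(ii).
No other variables are true anywhere.

Then B1 and B2 hold at~$w_0$, as does B3 in case~(i).
In case~(ii), B3$'$ holds because~$K$ is infinite.
The underlying undirected graph is a tree, so directed paths are unique.
A source attached to~$w_k$ reaches only the trees~$k$ and $k-1$,
and these have different parities.
Thus the only $P_{i,\eps_k}$-sources that reach the $k$-th tree
are one attached to~$w_k$ and one attached to~$w_{k+1}$.
Since $v_{k+1} = u_k$, both reach its node~$w$ by the word $yz^{u_k(i)+1}w$.
So B4, respectively B4$'$, holds by the choice of~$c_i$.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:dich}]
By Theorem~\ref{thm:conv} it suffices to find a ray when~$L$ is not regular.

Suppose that~$L$ has no ray.
The residual of~$yz^{n+1}$ is determined by that of~$yz^n$,
so the words in~$yz^*$ have finitely many residuals, for all~$y$ and~$z$.
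By induction on~$r$, the same is true of every set $w_1^*\dotsm w_r^*$.
If~$L$ is contained in such a set,
every word with a non-empty residual is a word of that set
followed by a prefix of some~$w_j$.
If~$L$ is commutative and $\Sigma = \{\sigma_1,\dotsc,\sigma_r\}$,
every word has the same residual as a word in $\sigma_1^*\dotsm\sigma_r^*$.
In both cases~$L$ has finitely many residuals and is regular.

For the remaining case we use the main theorem of Jan\v{c}ar and \v{S}\'{\i}ma~\cite{js}.
If~$L$ is deterministic context-free and not regular,
there are words $y,z,w,z',y'$ and $L' \in \{L,\cL\}$
such that, for all $j \geq 0$ and $n \geq 1$,
\[
  \big(\, yz^jw(z')^{n-1}y' \notin L' \text{ and } yz^jw(z')^{n}y' \in L' \,\big)
  \quad\text{iff}\quad j = n \enspace.
\]
So the residual of~$yz^j$ determines~$j$ for $j \geq 1$, and $(yz,z)$ is a ray.
\qed
\end{proof}

\subsection{Operators}

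The first lemma goes back to Moore~\cite{moore}.

\begin{lemma}
  \label{lem:depth}
  If~$L$ is not regular, then every $n \in \Nat$ is the depth of some pair of words.
\end{lemma}
\begin{proof}
There are infinitely many residuals,
but for each~$n$ they have only finitely many restrictions to words of length at most~$n$.
So the finite depths are unbounded.
If $d(y,y') = n > 0$ and a shortest separating word begins with~$\sigma$,
then $d(y\sigma,y'\sigma) = n-1$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:op}]
The regular case was noted in Section~\ref{sec:prelim}.
Let~$L$ be non-regular.
We show that~$\chi$ is satisfiable iff~$\CM$ has an exact run.

\noindent\emph{Soundness.}
By C1 and C2, a model contains an infinite path made of \emph{segments} $0,1,2,\dotsc$.
Segment~$k$ is an execution of $b_{\eps_k};\nm{tok}_{\eps_k}^*$, where $\eps_k = k \bmod 2$.
It ends in a hub~$w_k$ with a unique label~$h_{\theta_k,\eps_k}$.
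We have $\theta_k \rhd \theta_{k+1}$,
and~$w_{k+1}$ satisfies~$\nm{eq}_{\theta_k,\eps_k}$.
The first hub satisfies~$\nm{init}$ and infinitely many satisfy~$\nm{fin}$.

The projections of segment~$k$ to the two slots of $(i,\eps_k)$ form a pair of words.
Let $v_k(i) \in \Nat\cup\{\infty\}$ be its depth.
If $i \in Z_{\theta_k}$, then by C2 and C3 the empty word separates this pair,
so $v_k(i) = 0$.

Now fix a hub~$w_{k+1}$.
A register~$A$ has the parity of exactly one of the segments~$k$ and $k+1$.
We call its pair of words in that segment the \emph{content} of~$A$,
and write~$d(A)$ for its depth.
Consider any path from~$w_{k+1}$
that consists of~$e$ followed by pairs $(\sigma_1,\tau_1)\dotsm(\sigma_j,\tau_j)$.
We apply C3 at the beginnings of segments~$k$ and $k+1$
and obtain the following for the last world of this path:
\begin{quote}
  $(\ast)$ \ $D_{A,1}$ holds iff $\sigma_1\dotsm\sigma_j$ separates the content of~$A$,
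  and~$D_{A,2}$ holds iff $\tau_1\dotsm\tau_j$ does.
\end{quote}

We claim that if~$w_{k+1}$ satisfies $\nm{leq}(g)$ with $g = (A,B,\delta)$,
then~$d(B)$ is finite and $d(B) \leq d(A)+\delta$.
Take an $e$-successor~$o$ of~$w_{k+1}$ that witnesses $\nm{leq}(g)$.
Let~$\ell$ be the least length of a $t$-path through $n_g$-worlds
from~$o$ to a world satisfying~$\nm{leaf}_g$.
By~$(\ast)$, the second components of this path separate the content of~$B$,
after extending the path by one step if $\delta = 1$.
Hence $d(B) \leq \ell+\max(\delta,0)$.

By the minimality of~$\ell$, a world reached from~$o$ through $n_g$-worlds
in fewer than~$\ell$ steps satisfies the second disjunct in C4.
By induction on length, every word of length at most~$\ell$
is therefore spelled by the first components of a $t$-path from~$o$ through $n_g$-worlds.
If the word is shorter than~$\ell$, the last world satisfies~$\lnot D_{A,1}$.
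If $\delta = -1$, this also holds for words of length~$\ell$,
since then both disjuncts in C4 imply~$\lnot D_{A,1}$.
By~$(\ast)$ we get $d(A) \geq \ell+\max(-\delta,0)$.
The two inequalities prove the claim.

The formula $\nm{eq}_{\theta_k,\eps_k}$ contains a comparison in each direction.
So~$v_k(i)$ and~$v_{k+1}(i)$ are finite,
and $v_{k+1}(i) = v_k(i)+\Delta_{\theta_k}(i)$.
Thus $(\theta_k,v_k)_{k\geq0}$ is an exact run.

\noindent\emph{Completeness.}
Given an exact run, we use Lemma~\ref{lem:depth}
to choose a pair of words of depth~$v_k(i)$ for each~$k$ and~$i$.
The model is a tree.
Its main branch consists of segments as above,
where segment~$k$ spells these words in the slots of parity $\eps_k = k \bmod 2$
and ends in a hub~$w_k$ labelled~$h_{\theta_k,\eps_k}$.

For each comparison $g = (A,B,\delta)$ in $\nm{eq}_{\theta_k,\eps_k}$
we attach a side tree to~$w_{k+1}$ by an $e$-edge.
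The run is exact, so $d(B) = d(A)+\delta$.
Let $\ell := \min(d(A),d(B))$,
and let $\tau_1\dotsm\tau_{d(B)}$ separate the content of~$B$.
The side tree has the nodes $\Sigma^{\leq\ell}$, all of which satisfy~$n_g$.
A node at level $j < \ell$ has one child for each $\sigma\in\Sigma$,
reached by $(\sigma,\tau_{j+1})$.
If $\delta = 1$, each node at level~$\ell$ gets one further child,
reached by $(\tau_{\ell+1},\tau_{\ell+1})$, where~$n_g$ is false.

For a slot~$\lambda$ of parity~$\eps$, we make~$c_{\lambda,r}$ true at a world
iff there is a $b_\eps$-edge above it
and the path from the last such edge has its $(\lambda,r)$-projection in~$L$.
No other variables are true anywhere.
Then C3 holds, and hence so does~$(\ast)$.

Nodes at a level $j < \ell \leq d(A)$ satisfy~$\lnot D_{A,1}$,
and therefore the second disjunct in C4.
Nodes at level~$\ell$ satisfy~$\nm{leaf}_g$:
we have $d(B) = \ell$ if $\delta = 0$,
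$d(B) = \ell+1$ if $\delta = 1$,
and $d(B) = \ell < d(A)$ if $\delta = -1$.
So C4 holds, and~$w_{k+1}$ satisfies $\nm{eq}_{\theta_k,\eps_k}$.
Finally, $v_k(i) = 0$ implies that~$w_k$ satisfies $D_{(i,\eps_k),1}$.
Hence C1 and C2 hold at the root as well.
\qed
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}
  \label{prop:upper}
  Satisfiability in CPDL with finitely many recursive languages,
  used as programs or as operators, belongs to~$\Sigma^1_1$.
\end{proposition}
\begin{proof}
Every formula translates into first-order logic with countable conjunctions and disjunctions.
By the downward L\"owenheim--Skolem theorem for that logic,
a satisfiable formula has a model whose worlds are natural numbers.
By induction on formulae and programs,
their interpretations in such a model are arithmetical in the model,
uniformly in the formula.
Here we use that the added languages are recursive.
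So satisfiability is expressed by one existential set quantifier
followed by an arithmetical condition.
\qed
\end{proof}

\end{document}
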